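\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\nb}{\overline{\nu}}

\begin{document}

\title{Szemer\'edi's theorem in the primes with the right number of progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The method of Green and Tao shows that a subset of the primes up to $N$ of fixed relative density $\alpha$ contains $\gg_\alpha N^2/(\log N)^k$ arithmetic progressions of length $k$. We prove that the implied constant can be taken quasipolynomial in $\alpha$, uniformly down to the order of density at which a single progression is known to exist. This shape is best possible. The proof combines the recent quasipolynomial bounds in Szemer\'edi's theorem with a transference principle that has polynomial losses and needs no $W$-trick. The same principle shows that the density bound of Rimani\'c and Wolf remains valid when the common difference is required to be at most $(\log N)^{k2^{k-3}+\varepsilon}$.
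\end{abstract}

\maketitle

\section{Introduction}

Fix $k\geq 3$. Write $\alpha_k(N)$ for the largest density of a subset of $[N]:=\{1,\dots,N\}$ with no non-trivial $k$-term arithmetic progression. Write $\alpha_k(\cP_N)$ for the largest relative density $|A|/|\cP_N|$ of such a subset $A$ of the set $\cP_N$ of primes up to $N$. Quantifying the theorem of Green and Tao \cite{GT}, Rimani\'c and Wolf \cite{RW} proved for $k\geq4$ that
\begin{equation}\label{rw}
\alpha_k(\cP_N)\ll_k\alpha_k\big((\log\log N)^{c_k}\big).
\end{equation}
Ter\"av\"ainen and Wang \cite{TW} later obtained the bounds $(\log\log N)^{-c}$ for $k=4$ and $\exp(-(\log\log\log N)^{c_k})$ for $k\geq5$. Both results have been overtaken by progress in the integers. A preprint of OpenAI \cite[Theorem 1.1]{OAI}, following Kelley and Meka \cite{KM} in the case $k=3$, shows that there are $c_k>0$ and $D=D_k\geq1$ with
\begin{equation}\label{oai}
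\alpha_k(N)\ll_k\exp\big(-c_k(\log N)^{1/D}\big)\qquad(N\geq2).
\end{equation}
One has trivially $\alpha_k(N)\ll\alpha_k(\cP_N)\ll\alpha_k(N)\log N$, the first inequality by taking a random translate. Hence \eqref{oai} also holds for $\alpha_k(\cP_N)$. This is the current record, and its exponent cannot be improved without improving \eqref{oai}.

In this note we strengthen these results in two respects that \eqref{oai} leaves open: how many progressions there are, and how narrow they can be. For $A\subseteq\cP_N$ of relative density $\alpha$ let
\[
T_k(A;H):=\#\{(a,d):1\leq d\leq H,\ \ a,a+d,\dots,a+(k-1)d\in A\}.
\]
For fixed $\alpha$ the right order of $T_k(A;N)$ is $N^2/(\log N)^k$. Applying \eqref{oai} to $A$ as a set of integers gives only $N^2\exp(-C(\log\log N)^D)$, and $D\geq2$ by Behrend's construction \cite{Behrend}. The transference arguments of \cite{GT,RW,TW} count only differences divisible by a product $W$ of small primes, and so lose a factor of about $W$. In \cite{RW,TW} this exceeds every power of $\log N$. One can choose $W$ in terms of $\alpha$ alone, but the estimates of \cite{RW} then make it doubly exponential in the inverse of the dense Szemer\'edi count. Our first result has neither loss.

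\begin{thm}\label{main}
For every $k\geq3$ there are $c,C>0$ such that the following holds for large $N$. If $A\subseteq\cP_N$ has relative density $\alpha\geq\exp(-c(\log N)^{1/D})$, then
\[
T_k(A;N)\geq\exp\big(-C\log^{D^2}(2/\alpha)\big)\,\frac{N^2}{(\log N)^k}.
\]
If $\alpha\geq\exp(-c(\log\log N)^{1/D})$, then $D^2$ may be replaced by $D$.
\end{thm}

We deduce this from the next theorem, which does not depend on \eqref{oai}. Throughout,
\[
B:=k2^{k-3}.
\]

\begin{thm}\label{transfer}
For every $k\geq3$ and $\varepsilon>0$ there are $c,C>0$ such that the following holds for large $N$. Let $(\log N)^{B+\varepsilon}\leq H\leq N$, let $2\leq n\leq(\log H)^c$ be an integer, and let $q$ divide $\prod_{p\leq n}p$. If $A\subseteq\cP_N$ has relative density
\[
\alpha\geq C\,\frac{\varphi(q)}{q}\,\alpha_k(n)\log n,
\qquad\text{then}\qquad
T_k(A;H)\gg_{k,\varepsilon}\frac{\alpha}{nq}\cdot\frac{NH}{(\log N)^k}.
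\]
\end{thm}

The case $q=1$ is sharp, apart from the factor $\log n$ in the hypothesis.

\begin{prop}\label{sharp}
For all $n,N\geq2$ and $1\leq H\leq N$ there is a set $A\subseteq\cP_N$ of relative density $\alpha\geq\alpha_k(n)/16$ with $T_k(A;H)\ll_k\alpha n^{-1}NH/(\log N)^k$.
\end{prop}

Since $\alpha_k(n)\geq\exp(-C\sqrt{\log n})$ by \cite{Behrend}, the exponent of $\log(2/\alpha)$ in Theorem \ref{main} cannot be less than $2$.

At the other extreme, take $n=\lfloor(\log H)^c\rfloor$ and $q=\prod_{p\leq n}p$. Mertens' theorem then gives the following strengthening of \eqref{rw}.

\begin{cor}\label{narrow}
Let $(\log N)^{B+\varepsilon}\leq H\leq N$ with $N$ large. A subset of $\cP_N$ with no $k$-term progression of common difference in $[1,H]$ has relative density $\ll_{k,\varepsilon}\alpha_k(\lfloor(\log H)^c\rfloor)$.
\end{cor}

Thus the bound in \eqref{rw} holds even if only progressions of difference at most $(\log N)^{B+\varepsilon}$ are forbidden. By \eqref{oai}, relative density $\exp(-(\log\log\log N)^c)$ forces such a progression. Narrow progressions were found by Tao and Ziegler \cite{TZ}, and the exponent $B$ is the record of Shao \cite{Shao}; both papers concern fixed $\alpha$. For $H=N$ the corollary removes a logarithm from \eqref{rw}, but is weaker than what \eqref{oai} gives. For $H\leq\exp(c(\log\log N)^2)$, on the other hand, Behrend's construction shows that the trivial bound $\alpha_k(H)\log N$ says nothing.

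The proof of Theorem \ref{transfer} has two parts. Section \ref{secrel} contains a relative Szemer\'edi theorem whose error term is a power of the point $w$ at which sieving starts. In Section \ref{secproof} we apply it to the primes. Because the error is polynomial we can afford to ignore the primes below $w$, at the cost of a factor $\log w$ in the density; with the logarithmic error term of \cite{RW} this would be circular. The technical steps are proved in the appendices.

Several ingredients are borrowed. We use the duality proof of the dense model theorem \cite{Gowers,RTTV} in the cut norm form of Zhao \cite{Zhao}, a union bound for independent weights in the spirit of Conlon and Gowers \cite{CG}, and the densification method of Conlon, Fox and Zhao \cite{CFZ}. The trace argument responsible for the exponent $B$ is Shao's \cite{Shao}. The sieve weights are those of \cite[Appendix D]{GTlin}, and comparison with an intermediate sifted set is familiar from \cite{TT}.

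\section{A relative Szemer\'edi theorem with polynomial bounds}\label{secrel}

Let $G:=\ZZ_M$ with $M$ a large prime. We write $\E$ for a normalised average and $\langle f,g\rangle:=\E fg$, and put
\[
\Lambda(f_1,\dots,f_k):=\E_{x,d\in G}\prod_{j=1}^kf_j(x+jd),\qquad
\cD_i(f_1,\dots,f_k)(x):=\E_{d\in G}\prod_{j\neq i}f_j(x+(j-i)d).
\]
Then $\Lambda=\langle f_i,\cD_i\rangle$. We abbreviate $\Lambda(f,\dots,f)$ to $\Lambda(f)$. We begin with a form of the averaging argument of Varnavides \cite{Var}.

\begin{lem}[Szemer\'edi's theorem, dense setting]\label{dense}
If $g\colon G\to[0,1]$ and $n\leq M$, then $\Lambda(g)\geq(\E g-\alpha_k(n))/n$.
\end{lem}

\begin{proof}
Choose $x,d\in G$ uniformly, and then put each $t\in[n]$ into a set $S$ independently with probability $g(x+td)$. Each of the at most $n^2$ non-trivial progressions in $[n]$ lies in $S$ with probability $\Lambda(g)$. But $S$ contains at least $|S|-n\alpha_k(n)$ of them, since deleting a point from each leaves a progression-free set. Now take expectations.
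\end{proof}

Fix $\varepsilon>0$, and define the constants
\[
m:=\lceil2B(2B/\varepsilon+3)\rceil,\qquad\ell:=2mB,\qquad\gamma:=\frac1{24\ell},\qquad\delta:=\frac{\varepsilon}{2B+2\varepsilon}.
\]
From now on implied constants may depend on $k$ and $\varepsilon$. Our parameters satisfy
\begin{equation}\label{params}
L\geq1,\qquad M\geq L^{B+\varepsilon},\qquad w_0\leq w\leq\log M,\qquad z:=\exp(w^\gamma),
\end{equation}
where $w_0=w_0(k,\varepsilon)$ is large. In particular
\begin{equation}\label{small}
M^\delta\cdot L^B/M\leq M^{-\delta}\ll 1/z\ll1/w.
\end{equation}

For $\bh\in G^r$ let $\kappa(\bh):=r-|\{h_1,\dots,h_r\}|$ be the number of repetitions in $\bh$. A random tuple $\bh$ is \emph{pairwise uniform} if its entries are uniform on $G$ and pairwise independent. Our majorant will itself be random, since it is the restriction of a sieve weight to a random window. We write $\bE$ for expectation over this randomness, which is independent of all other averaging.

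\begin{definition}[Two-scale majorant]\label{def}
A random pair of functions $\nu,\nu_0\colon G\to[0,\infty)$ is a \emph{two-scale majorant} if $\nu_0$ takes values in $\{0,K\}$, for some fixed $1\leq K\leq w^\gamma$, and the following conditions hold.
\begin{enumerate}
\item[(P1)] If $r\leq\ell$ and $\bh\in G^r$, then $\bE\prod_i(1+\nu_0+\nu)(h_i)\ll M^\delta L^{\kappa(\bh)}$.
\item[(P2)] If $r\leq\ell$ and $\bh$ is pairwise uniform, then $\E_{\bh}1_{\kappa(\bh)=0}\,|\bE\prod_i\nu(h_i)-1|\ll w^{-1/2}$.
\item[(P3)] If $1\leq r\leq\ell$ and $\bh$ is pairwise uniform, then $\E_{\bh}1_{\kappa(\bh)=0}\,|\bE\prod_i(\nu-\nu_0)(h_i)|\ll z^{-1/2}$.
\item[(P4)] If $r\leq w^{1/3}$ and $\bh$ is pairwise uniform, then $\E_{\bh}\Delta(\bh)\ll r^2/w$. Here $\Delta(\bh)$ is the total variation distance between the law of $(\nu_0(h_i))_{i\leq r}$ and that of $r$ independent $\{0,K\}$-valued variables of mean $1$.
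\end{enumerate}
\end{definition}

Thus $\nu$ is extremely close to $\nu_0$ on a bounded number of points, while $\nu_0$ looks independent on a number of points which is large compared with $K$.

\begin{thm}[Relative Szemer\'edi theorem]\label{relative}
There is $c_1=c_1(k,\varepsilon)\in(0,1)$ with the following property. Let $(\nu,\nu_0)$ be a two-scale majorant and let $f$ be a random function with $0\leq f\leq\nu$. Then for all $n\leq M$,
\[
\bE\,\Lambda(f)\geq\frac{\bE\,\E f-\alpha_k(n)}{n}-O(w^{-c_1}).
\]
\end{thm}

The proof has three steps. A \emph{cylinder product} on a $(k-1)$-fold Cartesian product is a function $v_1\cdots v_{k-1}$, where $v_l$ takes values in $[-1,1]$ and does not depend on the $l$th coordinate. Let $\cF$ be the set of $\phi\colon G\to\RR$ for which $\phi(y_1+\dots+y_{k-1})$ is a convex combination of cylinder products on $G^{k-1}$. Put
\[
\|f\|_\Box:=\sup_{\phi\in\cF}|\langle f,\phi\rangle|,\qquad\phi_+:=\max(\phi,0),\qquad\nb:=\nu+1.
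\]
In the next three statements $(\nu,\nu_0)$ is a two-scale majorant.

\begin{prop}[Dense model theorem]\label{model}
Let $\rho:=\sup_{\phi\in\cF}|\langle\nu-1,\phi_+\rangle|$. For every $0\leq f\leq\nu$ there is $g\colon G\to[0,1]$ with $\|f-g\|_\Box\leq\rho$. Moreover $\bE\rho\ll w^{-\gamma}$.
\end{prop}

\begin{prop}[Strong linear forms condition]\label{strong}
Let $\eta$ be the least number such that
\[
|\E\nu-1|\leq\eta,\qquad\|\cD_i(\nb,\dots,\nb)-2^{k-1}\|_2\leq\eta,\qquad|\langle\nu-1,\cD_i(f_1,\dots,f_k)^2\rangle|\leq\eta
\]
for all $i$ and all real $f_j$ with $|f_j|\leq\nb$. Then $\bE\eta\ll w^{-c}$ for some $c=c(k,\varepsilon)>0$.
\end{prop}

\begin{prop}[Counting lemma]\label{counting}
Let $\eta\leq\tau\leq1$. If $0\leq f\leq\nu$, $0\leq g\leq1$ and $\|f-g\|_\Box\leq\tau$, then $|\Lambda(f)-\Lambda(g)|\ll\tau^{1/2^{k-1}}$.
\end{prop}

These are proved in Appendices \ref{appmodel}, \ref{appstrong} and \ref{appcount} respectively.

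\begin{proof}[Proof of Theorem \ref{relative} assuming Propositions \ref{model}--\ref{counting}]
Put $\tau:=\rho+\eta$. We claim that always
\[
\Lambda(f)\geq\frac{\E f-\alpha_k(n)}n-O\big(\tau+\tau^{1/2^{k-1}}\big).
\]
If $\tau>1$ this is trivial, because $\E f\leq1+\eta\leq2\tau$. Otherwise take $g$ from Proposition \ref{model}. Since $1\in\cF$ we have $\E g\geq\E f-\tau$, and the claim follows from Proposition \ref{counting} and Lemma \ref{dense}. Take expectations and apply Jensen's inequality.
\end{proof}

\section{Proofs of the main results}\label{secproof}

We identify $G$ with $[M]$. The following proposition is proved in Appendix \ref{appsieve}.

\begin{prop}[Majorant for the primes]\label{sieve}
Let $N$ be large and $L:=\log N$, and suppose that $M\leq N$ and \eqref{params} holds. Let $q\leq N^{1/10}$ have no prime factor exceeding $w$, and let $x$ be uniform on $X:=\{x\in\ZZ:|x|\leq N,\ (x,q)=1\}$. There are $\beta,\beta_0\colon\ZZ\to[0,\infty)$ such that
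\[
\nu(h):=\beta(x+qh),\qquad\nu_0(h):=\beta_0(x+qh)\qquad(h\in[M])
\]
is a two-scale majorant, and $\beta$ takes the same value $Y\asymp L/\log w$ at all primes exceeding $N^{1/2}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{transfer}]
We use Section \ref{secrel} with $\varepsilon/2$ in place of $\varepsilon$. Let $w:=n^{C_1}$, where $C_1$ is a large constant, and let $c:=1/(2C_1)$. Then $w_0\leq w\leq(\log H)^{1/2}$ and $q\leq4^n=H^{o(1)}$. Choose a prime $M\in[H/2q,H/q]$. For large $N$ the hypotheses of Proposition \ref{sieve} hold.

By Mertens' theorem $\alpha\gg\alpha_k(n)\geq1/n$. Hence $A':=A\cap(N^{1/2},N]$ has size $\asymp\alpha N/L$. Define
\[
f(h):=Y\,1_{A'}(x+qh)\,1_{h\leq M/2},
\]
so that $0\leq f\leq\nu$. If $a\in A'$ and $1\leq h\leq M/2$ then $a-qh\in X$. As $|X|\asymp N\varphi(q)/q$, it follows that
\[
\mu:=\bE\,\E f=\frac{Y|A'|\lfloor M/2\rfloor}{|X|M}\asymp\frac{q}{\varphi(q)}\cdot\frac{\alpha}{\log w}.
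\]

A progression in $G$ whose terms lie in $[1,M/2]$ is a progression of integers. If it lies in the support of $f$, it gives a progression in $A'$ whose difference is at most $H$ in absolute value. Each ordered progression in $A'$ arises from at most $M$ values of $x$. Therefore
\[
\bE\,\Lambda(f)\leq\frac{Y^k\,(2T_k(A;H)+|A'|)}{|X|M}.
\]
Since $A'\subseteq X$ and $k\leq B$, the term $|A'|$ contributes $O(L^B/M)=O(1/w)$. Theorem \ref{relative} now gives
\[
\frac{2Y^kT_k(A;H)}{|X|M}\geq\frac{\mu-\alpha_k(n)}n-O(w^{-c_1}).
\]
Fix $C_1$ so large that for all $n\geq2$ the error term is at most $n^{-2}$, and hence at most $\alpha_k(n)/n$. Then choose $C$ so large that the hypothesis implies $\mu\geq4\alpha_k(n)$. We obtain
\[
T_k(A;H)\geq\frac{\mu|X|M}{4nY^k}\gg\frac{\alpha(\log w)^{k-1}}{nq}\cdot\frac{NH}{L^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{oai}, for each $0<\mu\leq1$ there is an integer $n(\mu)\geq3$ with
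\[
\alpha_k(n(\mu))\log n(\mu)\leq\mu\qquad\text{and}\qquad\log n(\mu)\ll\log^D(2/\mu).
\]
Let $c_0$ and $C_0\geq1$ be the constants of Theorem \ref{transfer} for $\varepsilon=1$, and put $u:=\log(2/\alpha)$. If $n(\alpha/C_0)\leq(\log N)^{c_0}$, that theorem with $q=1$ and $H=N$ gives
\[
T_k(A;N)\geq\exp(-Cu^D)N^2/(\log N)^k.
\]
For small $c$ this case includes all $\alpha\geq\exp(-c(\log\log N)^{1/D})$.

Otherwise $\log\log N\ll u^D$. Regard $A$ as a subset of $\ZZ_M$ for a prime $2N<M\leq4N$, and let $n:=n(|A|/2M)$. Then
\[
\log n\ll(u+\log\log N)^D\ll u^{D^2}.
\]
If $c$ is small, the first of these bounds also gives $n\leq N^{1/2}$. Lemma \ref{dense} yields $2T_k(A;N)+|A|\geq|A|M/2n$. Hence $T_k(A;N)\gg\alpha N^2/(n\log N)$, which is enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Put $T:=T_k(\cP_N;H)$; we may assume that $T>0$. By the upper bound sieve for prime tuples \cite[Theorem 5.7]{HR}, each difference $d\leq N$ contributes $\ll(d/\varphi(d))^kN/(\log N)^k$ to $T$. So $T\ll NH/(\log N)^k$.

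Let $S\subseteq[n]$ be a largest progression-free set. The set
\[
\Omega:=\bigcup_{s\in S}\Big[\frac s{2n},\frac s{2n}+\frac1{8n}\Big)\subseteq\RR/\ZZ
\]
has measure $\mu:=\alpha_k(n)/8$. Suppose that $u+jv$ lies in the interval indexed by $s_j$ for $0\leq j<k$. Then $(s_j-2s_{j+1}+s_{j+2})/2n$ is within $1/4n$ of an integer, so it is zero. Thus all $s_j$ are equal and $v$ is within $1/8n$ of $0$. Such pairs $(u,v)$ therefore have measure at most $\mu/4n$.

Choose $\xi,\xi'\in\RR/\ZZ$ uniformly and let $A:=\{p\in\cP_N:\xi p+\xi'\in\Omega\}$. For $d\neq0$ the pair $(\xi a+\xi',\xi d)$ is uniform. Hence $\alpha-2nT_k(A;H)/T$ has expectation at least $\mu/2$. Any choice for which it is at least $\mu/2$ has the required properties.
\end{proof}

\section{Remarks}

One would like to know that relative density $C\alpha_k(n)$ forces $n^{-O(1)}NH/(\log N)^k$ progressions for every $n\leq H^c$. This would give $\alpha_k(\cP_N)\ll\alpha_k(N^c)$, the exponent $D$ throughout Theorem \ref{main}, and the bound $\exp(-(\log H)^c)$ in Corollary \ref{narrow}. We have not been able to prove or disprove it.

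Theorem \ref{transfer} falls short of it in two ways. The factor $\log n$ is the price of ignoring the primes below $w$. The restriction $n\leq(\log H)^c$ comes from the polynomial approximation in Appendix \ref{appmodel}, which needs $z$ to be exponential in the inverse accuracy, whereas $z$ cannot exceed the length of the window. We also do not improve the exponent $B$, for which the random model predicts $k-1$; see \cite{Shao}.

\appendix

\section{Systems of linear forms}\label{appforms}

A \emph{system} is a family of pairwise linearly independent linear forms over $G$. Its values at a uniformly random point form a pairwise uniform tuple, and we write $\kappa$ for the number of repetitions in that tuple. The systems $\Psi$ and $\Psi^\circ$ below, and the count of repetitions for $\Psi$, are adapted from \cite{Shao}.

\begin{lem}\label{collide}
Let $\Phi$ be a system of at most $2B$ forms which meets at least $|\Phi|-B$ cosets of every one-dimensional space of forms. Then $\E1_{\kappa>0}L^\kappa\ll L^B/M$.
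\end{lem}

\begin{proof}
For a point $y$, let $U$ be the span of those differences of forms in $\Phi$ that vanish at $y$. The hypotheses give $\kappa\leq B\dim U$. There are $O(1)$ possible spaces $U$, and each occurs with probability at most $M^{-\dim U}$.
\end{proof}

We use this for two systems, noting that a line contains at most two vertices of a non-degenerate parallelepiped. The first is the \emph{cube}, consisting of the forms $\sum_ly_l^{(\omega_l)}$ with $\omega\in\{0,1\}^{k-1}$. It has $2^{k-1}\leq2B$ forms and meets at least $2^{k-2}$ cosets of any one-dimensional space, so the lemma applies. The average of the product of a real function $f$ over the cube is $\|f\|_{U^{k-1}}^{2^{k-1}}$.

For the second, fix distinct $a,b\in[k]$ and put $E:=[k]\setminus\{a,b\}$. Let $\Psi$ consist of the forms
\[
\psi_{j,\omega}:=(j-a)y_a+(j-b)y_b+\sum_{l\in E\setminus\{j\}}(j-l)y_l^{(\omega_l)}\qquad\big(j\in[k],\ \omega\in\{0,1\}^{E\setminus\{j\}}\big).
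\]
The vectors $(j-a,j-b)$ are non-zero and pairwise non-proportional, so $\Psi$ is a system. It has $B+2^{k-2}\leq2B$ forms. Let $V$ be the span of the forms $y_l^{(1)}-y_l^{(0)}$, and let $U$ be one-dimensional. If $U\not\subseteq V$, the $2^{k-2}$ forms $\psi_{a,\omega}$ lie in distinct cosets of $U$. If $U\subseteq V$, the parallelepipeds $\{\psi_{a,\omega}\}$ and $\{\psi_{b,\omega}\}$ meet no common coset, and each meets at least $2^{k-3}$. So the lemma applies to $\Psi$ as well.

\begin{cor}\label{lfc}
For a two-scale majorant and any $\Psi'\subseteq\Psi$ we have
\begin{gather*}
\bE\|\nu-\nu_0\|_{U^{k-1}}^{2^{k-1}}\ll z^{-1/2},\qquad
\bE\,\E1_{\kappa>0}\prod_{\psi\in\Psi}\nb(\psi)\ll w^{-1},\\
\bE\,\E\prod_{\psi\in\Psi'}\nb(\psi)=2^{|\Psi'|}+O(w^{-1/2}).
\end{gather*}
\end{cor}

\begin{proof}
By (P1), Lemma \ref{collide} and \eqref{small}, the points with $\kappa>0$ contribute $O(1/z)$ in each case. At the remaining points use (P3) for the first estimate. For the last, expand the product and use (P2).
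\end{proof}

We need one larger system. Write $\theta$ for the variables $y_l^{(0)},y_l^{(1)}$ with $l\in E$. Call a value of $\theta$ \emph{degenerate} if $\psi_{j,\omega}=\psi_{j,\omega'}$ for some $j$ and some $\omega\neq\omega'$; this condition does not involve $y_a$ or $y_b$. Take a cycle with vertices $u_1,v_1,\dots,u_m,v_m$, regarding the $u_s$ as copies of $y_a$ and the $v_s$ as copies of $y_b$. Place the forms $\psi_{b,\omega}$ on each vertex $u_s$, the forms $\psi_{a,\omega}$ on each vertex $v_s$, and the forms $\psi_{j,\omega}$ with $j\in E$ on each edge, always in the corresponding variables.

A vertex carries $2^{k-2}$ forms and an edge carries $B-2^{k-2}$. The resulting $\ell$ forms make up a system $\Psi^\circ$, because the coefficients of the $u_s$ in a form sum to $j-a$ and those of the $v_s$ sum to $j-b$.

\begin{lem}\label{cycle}
For every non-degenerate $\theta$, the system $\Psi^\circ$ satisfies $\E_{u_s,v_s}1_{\kappa>0}L^\kappa\ll L^B/M$.
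\end{lem}

\begin{proof}
Reveal the $2m$ variables in cyclic order, starting anywhere. Each step determines at most $B$ new forms, except the last, which determines at most $2B$. Call a step other than the last \emph{bad} if one of its forms takes the same value as another form determined so far.

Each new form has a non-zero coefficient in the new variable. Two new forms with different $j$ have different coefficients, and two with the same $j$ never coincide, since $\theta$ is non-degenerate. So, given the earlier steps, a step is bad with probability $O(1/M)$. The probability of exactly $r$ bad steps is therefore $O(M^{-r})$, and in that event $\kappa\leq Br+2B$.

Call a vertex \emph{clean} if no form on it or on its two edges shares its value with another form. Suppose that $\kappa>0$ and some vertex is clean. For the order ending at that vertex we have $\kappa\leq Br$, and so $r\geq1$. Summing over the vertex, such points contribute $\ll\sum_{r=1}^{2m}(L^B/M)^r\ll L^B/M$.

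If no vertex is clean then at least $m$ forms share their value with another, so $\kappa\geq m/2$. For any fixed order this gives $r\geq m/2B-2\geq2B/\varepsilon+1$. As $L^B/M\leq L^{-\varepsilon}$, each such $r$ contributes $\ll L^{2B}(L^B/M)^r\leq L^B/M$.
\end{proof}

\section{The dense model theorem}\label{appmodel}

The set $\cF$ is compact, convex, symmetric and closed under multiplication. By $k-1$ applications of the Cauchy--Schwarz inequality, $\|f\|_\Box\leq\|f\|_{U^{k-1}}$.

\begin{proof}[Proof of Proposition \ref{model}]
By the minimax theorem,
\[
\min_{0\leq g\leq1}\max_{\phi\in\cF}\langle f-g,\phi\rangle=\max_{\phi\in\cF}\big(\langle f,\phi\rangle-\E\phi_+\big)\leq\rho.
\]
This is the first assertion. For the second, write $\nu-1=(\nu-\nu_0)+(\nu_0-1)$. We treat the two terms by different methods.

\emph{The term $\nu-\nu_0$.} In terms of Chebyshev polynomials,
\[
|t|=\frac2\pi+\frac4\pi\sum_{j\geq1}\frac{(-1)^{j+1}}{4j^2-1}\cos(2j\arccos t)\qquad(|t|\leq1).
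\]
Truncating at $j=J$ gives a polynomial within $O(1/J)$ of $t_+=(t+|t|)/2$, whose coefficients have absolute sum $O(9^J)$. All powers of $\phi\in\cF$ lie in $\cF$, so
\[
\sup_{\phi\in\cF}|\langle\nu-\nu_0,\phi_+\rangle|\ll J^{-1}\E(\nu+\nu_0)+9^J\|\nu-\nu_0\|_{U^{k-1}}.
\]
By (P2) and (P3) we have $\bE\,\E(\nu+\nu_0)\ll1$. By Corollary \ref{lfc} we have $\bE\|\nu-\nu_0\|_{U^{k-1}}\ll z^{-1/2^k}$. With $J:=\lceil2^{-k-3}\log z\rceil$ the right-hand side therefore has expectation $O(w^{-\gamma})$.

\emph{The term $\nu_0-1$.} Let $s:=\lfloor w^{1/3k}\rfloor$. Choose $y_{l,t}\in G$ independently and uniformly for $l\in[k-1]$ and $t\in[s]$. The points
\[
h_{\mathbf t}:=y_{1,t_1}+\dots+y_{k-1,t_{k-1}}\qquad(\mathbf t\in[s]^{k-1})
\]
form a pairwise uniform tuple of length at most $w^{1/3}$. For every $\phi\in\cF$, the function $\mathbf t\mapsto\phi(h_{\mathbf t})$ lies in the convex hull $\mathcal C$ of the cylinder products on $[s]^{k-1}$. Hence
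\[
\sup_{\phi\in\cF}|\langle\nu_0-1,\phi_+\rangle|\leq\E_y\Gamma\big((\nu_0(h_{\mathbf t}))_{\mathbf t}\big),\qquad\text{where}\quad
\Gamma(Z):=\sup_{\psi\in\mathcal C}|\E_{\mathbf t}(Z_{\mathbf t}-1)\psi_+(\mathbf t)|.
\]
On $\{0,K\}$-valued arrays $\Gamma\leq K$. So by (P4) we may replace $(\nu_0(h_{\mathbf t}))$ by an array $Z$ of independent variables of mean $1$, changing the expectation by $O(Kw^{-1/3})$.

Each $\psi\in\mathcal C$ is an average of $\pm1$-valued cylinder products, of which there are at most $2^{ks^{k-2}}$. Sampling $I$ of them gives an average $\psi'$ of $I$ such products with $\E_{\mathbf t}|\psi-\psi'|\leq I^{-1/2}$. There are at most $2^{Iks^{k-2}}$ possible $\psi'$. For each of them, $\E_{\mathbf t}(Z_{\mathbf t}-1)\psi'_+(\mathbf t)$ is an average of $s^{k-1}$ independent centred variables bounded by $K$. Hoeffding's inequality and a union bound show that $\Gamma(Z)$ has expectation
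\[
\ll KI^{-1/2}+K(I/s)^{1/2}.
\]
Take $I:=\lceil\sqrt s\rceil$. The total is $\ll Kw^{-1/12k}\leq w^{-\gamma}$, since $K\leq w^\gamma$ and $\gamma\leq1/24k$.
\end{proof}

\section{Strong linear forms condition}\label{appstrong}

\begin{proof}[Proof of Proposition \ref{strong}]
Fix $i$, and form $\Psi$ with $a,b\neq i$, so that $i\in E$. The forms $\sum_l(j-l)y_l$, $j\in[k]$, make up a progression with difference $\sum_ly_l$, and the $j$th does not involve $y_j$. Thus $\cD_i$, evaluated at the $i$th form, is an average over $y_i$, and squaring it doubles that variable.

In particular the first two moments of $\cD_i(\nb,\dots,\nb)$ are averages of products over subfamilies of $\Psi$. So are $\E\nb$ and $(\E\nb)^2$. Expanding the squares and using Corollary \ref{lfc}, we obtain
\[
\bE|\E\nu-1|^2+\bE\|\cD_i(\nb,\dots,\nb)-2^{k-1}\|_2^2\ll w^{-1/2}.
\]

It remains to bound $S:=\langle\nu-1,\cD_i(f_1,\dots,f_k)^2\rangle$. Put
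\[
Z:=\E\prod_{\psi\in\Psi}\nb(\psi),\qquad Z_0:=\E1_{\kappa>0}\prod_{\psi\in\Psi}\nb(\psi),
\]
so that $\bE Z\ll1$ and $\bE Z_0\ll1/w$. For $i\in J\subseteq E$ define
\[
S_J:=\E\prod_{j=1}^k\prod_{\omega}g_j(\psi_{j,\omega}),\qquad
g_j:=\begin{cases}\nu-1&j=i,\\ \nb&j\in J\setminus\{i\},\\ f_j&j\notin J,\end{cases}
\]
where $\omega$ runs over the elements of $\{0,1\}^{E\setminus\{j\}}$ that vanish outside $J$. Then $S=S_{\{i\}}$.

Let $l\in E\setminus J$. The factors with $j=l$ do not involve $y_l$, and $|f_l|\leq\nb$. The Cauchy--Schwarz inequality with weight $\prod_\omega\nb(\psi_{l,\omega})$ gives $S_J^2\leq Z\,S_{J\cup\{l\}}$, since that weight has mean at most $Z$ (recall that $\nb\geq1$). Iterating, with $\sigma:=2^{3-k}$, we get
\begin{equation}\label{cs}
|S|\leq Z^{1-\sigma}|S_E|^\sigma.
\end{equation}

Write $u=y_a$ and $v=y_b$. Then $S_E=\E_\theta\E_{u,v}F_\theta(u)Q_\theta(u,v)F'_\theta(v)$, where $F_\theta$, $Q_\theta$ and $F'_\theta$ collect the factors with $j=b$, $j\in E$ and $j=a$ respectively. We have
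\[
|F_\theta|\leq V_\theta:=\prod_\omega\nb(\psi_{b,\omega}),\qquad|F'_\theta|\leq V'_\theta:=\prod_\omega\nb(\psi_{a,\omega}).
\]
The degenerate $\theta$ contribute at most $Z_0$ to $|S_E|$. For the others, let $A_\theta$ be the operator on $L^2(G)$ with kernel $V_\theta(u)^{1/2}Q_\theta(u,v)V'_\theta(v)^{1/2}$, and put $t_\theta:=\operatorname{tr}(A_\theta A_\theta^*)^m\geq\|A_\theta\|^{2m}$. Then
\[
|\E_{u,v}F_\theta Q_\theta F'_\theta|\leq(\E_uV_\theta\,\E_vV'_\theta)^{1/2}\,t_\theta^{1/2m}.
\]
Put $t:=\E_\theta1_{\theta\text{ non-degenerate}}\,t_\theta$. H\"older's inequality gives $|S_E|\leq Z_0+Z^{1/2}t^{1/2m}$.

Now $t_\theta$ is the average of a product over $\Psi^\circ$, with a factor $\nu-1$ at each form with $j=i$ and a factor $\nu+1$ at every other form. By (P1), Lemma \ref{cycle} and \eqref{small}, the points with $\kappa>0$ contribute $O(1/w)$ to $\bE t$. At the other points we expand the product and apply (P2). The main terms cancel, because at least one factor is $\nu-1$. Hence $\bE t\ll w^{-1/2}$. Finally, \eqref{cs} gives
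\[
|S|\leq Z^{1-\sigma}Z_0^\sigma+Z^{1-\sigma/2}t^{\sigma/2m}.
\]
The right-hand side does not depend on the $f_j$, and by H\"older's inequality its expectation is $O(w^{-\sigma/4m})$.
\end{proof}

\section{The counting lemma}\label{appcount}

\begin{proof}[Proof of Proposition \ref{counting}]
By telescoping it suffices to show that $\Lambda(f_1,\dots,f_k)\ll\tau^{1/2^{k-1}}$ whenever $|f_j|\leq\nb$ for all $j$ and $\|f_i\|_\Box\leq\tau$ for some $i$.

Suppose first that $|f_j|\leq1$ for all $j\neq i$. In the definition of $\cD_i$ put $x=\sum_{l\neq i}y_l$ and replace $d$ by $d-\sum_{l\neq i}y_l/(l-i)$. The argument of $f_j$ then does not involve $y_j$. So $\cD_i\in\cF$, and $|\Lambda(f_1,\dots,f_k)|\leq\tau$.

In general, let $j\neq i$ and $F:=\cD_j(f_1,\dots,f_k)$. Then
\[
\Lambda(f_1,\dots,f_k)^2\leq\E\nb\cdot\langle\nb,F^2\rangle\leq3\big(2\|F\|_2^2+\tau\big).
\]
Let $F^*$ be the truncation of $F$ to $[-2^{k-1},2^{k-1}]$. Since $|F|\leq\cD_j(\nb,\dots,\nb)$, we have $\|F\|_2\ll1$ and $\|F-F^*\|_2\leq\tau$. Hence $\|F\|_2^2=\langle F^*,F\rangle+O(\tau)$, and so
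\[
\Lambda(f_1,\dots,f_k)^2\ll|\Lambda(f_1,\dots,f_{j-1},2^{1-k}F^*,f_{j+1},\dots,f_k)|+\tau.
\]
The new function is bounded by $1$. Doing this for each of the $k-1$ indices $j\neq i$ reduces us to the first case.
\end{proof}

\section{The sieve weights}\label{appsieve}

We work under the hypotheses of Proposition \ref{sieve}, so $w\leq L$ and $\log z\leq L^\gamma$. Put
\[
R:=N^{1/10\ell},\quad P_0:=\prod_{w<p\leq z}p,\quad P_1:=\prod_{z<p\leq R}p,\quad K:=\frac{P_0}{\varphi(P_0)},\quad U:=\frac{\varphi(P_1)}{P_1}.
\]
By Mertens' theorem $K\asymp\log z/\log w$ and $U\asymp\log z/L$. In particular $K\leq w^\gamma$. Write $\cM[F]$ for the mean of a periodic function $F$ on $\ZZ$. Fix a smooth $\chi\colon\RR\to[0,1]$ supported on $[-1,1]$ with $\chi(0)=1$. With $\mu$ now the M\"obius function, define
\[
\lambda(y):=\sum_{d\mid(y,P_1)}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big),\quad
\beta_0(y):=K1_{(y,P_0)=1},\quad\beta_1:=\frac{\lambda^2}{\cM[\lambda^2]},\quad\beta:=\beta_0\beta_1.
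\]

\begin{lem}[Large primes]\label{large}
Let $t_1,\dots,t_r$ be integers and let $m_1,\dots,m_r$ be positive integers with sum at most $\ell$. Put $s:=1/z+\sum_{i<j}\sum_{p\mid(t_i-t_j,P_1)}1/p$. Then $U\leq\cM[\lambda^{2m_i}]\ll U$, and for some constant $C$,
\[
\cM\Big[\prod_i\lambda(\cdot+t_i)^{2m_i}\Big]=\prod_i\cM[\lambda^{2m_i}]+O\big(U^r(e^{Cs}-1)\big).
\]
\end{lem}

\begin{proof}
The lower bound holds because $\lambda(y)=1$ when $(y,P_1)=1$. Write $\chi(t)=\int\widehat\chi(\xi)e^{\mathrm i\xi t}\,d\xi$, with $\widehat\chi$ rapidly decreasing. Then
\[
\lambda(y)=\int\widehat\chi(\xi)\prod_{p\mid(y,P_1)}\big(1-p^{\mathrm i\xi/\log R}\big)\,d\xi.
\]
Introduce variables $\xi_{ij}$ for $j\leq2m_i$, and put $\Xi:=2+\max|\xi_{ij}|$ and $a_{i,p}:=\prod_j(1-p^{\mathrm i\xi_{ij}/\log R})$. The mean of the product and the product of the means are the integrals, against $\prod\widehat\chi(\xi_{ij})$, of $\prod_{p\mid P_1}E_p$ and $\prod_{p\mid P_1}E'_p$ respectively, where
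\[
E_p:=\E_{y\in\ZZ_p}\prod_i\big(1+(a_{i,p}-1)1_{p\mid y+t_i}\big),\qquad E'_p:=\prod_i\Big(1+\frac{a_{i,p}-1}p\Big).
\]
The ratio $E_p/E'_p$ is $1+O(p^{-2})$ if the $t_i$ are distinct modulo $p$, and $1+O(1/p)$ otherwise. Hence $\prod E_p=(1+O(e^{Cs}-1))\prod E'_p$.

Also $|a_{i,p}|\ll\min(1,\Xi\log p/\log R)$. Splitting at $p=R^{1/\Xi}$ and using Mertens' estimates, we get $\sum_{p\leq R}|a_{i,p}|/p\ll\log\Xi$. Therefore $|\prod E'_p|\leq U^r\Xi^{O(1)}$. Integrating gives both remaining claims.
\end{proof}

\begin{lem}[Intermediate primes]\label{medium}
Let $t_1,\dots,t_r$ be integers with $r\leq w^{1/3}$, and let $y$ be uniform modulo $P_0$. The total variation distance between the law of $(\beta_0(y+t_i))_i$ and that of independent $\{0,K\}$-valued variables of mean $1$ is
\[
\ll\frac{r^2}w+\sum_{i<j}\ \sum_{p\mid(t_i-t_j,P_0)}\frac1p.
\]
\end{lem}

\begin{proof}
The sets $\{i:p\mid y+t_i\}$ for $p\mid P_0$ are independent. Compare each with a set containing every $i$ independently with probability $1/p$. Let $n_p$ be the number of pairs $i<j$ with $p\mid t_i-t_j$. Both laws give mass at least $1-r/p$ to the empty set, and mass at least $(1-r/p)/p$ to each of at least $r-2n_p$ common singletons. Their distance is thus at most $r^2/p^2+2n_p/p$. Sum over $p$.
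\end{proof}

\begin{lem}[Passing to an interval]\label{interval}
Let $F_0$ be a product of at most $w^{1/3}$ translates of $\beta_0$, and let $F_1$ be a product of at most $\ell$ translates of $\beta_1$. Then
\[
\E_{x\in X}F_0(x)F_1(x)=\cM[F_0]\,\cM[F_1]+O\big(e^{-\sqrt L/2}\big).
\]
\end{lem}

\begin{proof}
Let $t_1,\dots,t_r$ be the shifts in $F_0$, and let $j(y)$ be the number of primes $p\mid P_0$ dividing $\prod_i(y+t_i)$. Up to a normalising factor of size $\exp(O(L^{1/3}\log L))$, the function $F_0F_1$ equals $1_{j=0}\Theta$, where $\Theta\geq0$ is a product of at most $\ell$ translates of $\lambda^2$. With $J:=\lceil\sqrt L\rceil$, Bonferroni's inequality gives
\[
\Big|1_{j=0}-\sum_{i<J}(-1)^i\binom ji\Big|\leq\binom jJ.
\]

For $i\leq J$, the function $\binom ji\Theta$ is a combination, with coefficients in $[-1,1]$, of at most $(1+rz)^JR^{2\ell}\leq N^{1/4}$ indicators of residue classes to moduli coprime to $q$. The density of such a class in $X$ differs from its density in $\ZZ$ by $O(q/N)$. Hence
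\[
\big|\E_{x\in X}1_{j(x)=0}\Theta(x)-\cM[1_{j=0}\Theta]\big|\leq2\cM\Big[\binom jJ\Theta\Big]+O(N^{-1/2}).
\]
Both periodic means factorise, since $(P_0,P_1)=1$. By H\"older's inequality and Lemma \ref{large}, $\cM[\Theta]\ll1$. Finally $\cM[\binom jJ]\leq(r\sum_{p\leq z}1/p)^J/J!\leq e^{-J}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
At a prime $p>R$ we have $\beta(p)=K/\cM[\lambda^2]\asymp L/\log w$. We check (P1)--(P4) by applying the lemmas with $t_i=qh_i$. The errors from Lemma \ref{interval} are negligible, since $4^{w^{1/3}}e^{-\sqrt L/2}\ll1/z$.

We first record two facts about the quantity $s$ of Lemma \ref{large}, for distinct $h_i\in[M]$. By convexity, there is a constant $C'$ with
\[
e^{Cs}-1\ll\frac1z+\sum_{i<j}\ \sum_{\substack{d\mid(h_i-h_j,P_1)\\d>1}}\ \prod_{p\mid d}\frac{C'}p.
\]
The divisor bound gives $e^{Cs}\ll M^{\delta/2}$. If $\bh$ is pairwise uniform, then $h_i-h_j$ is a non-zero multiple of $d$ with probability at most $2/d$. Hence
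\begin{equation}\label{savg}
\E_{\bh}1_{\kappa(\bh)=0}(e^{Cs}-1)\ll\frac1z+\prod_{p>z}\Big(1+\frac{C'}{p^2}\Big)-1\ll\frac1z.
\end{equation}

(P1). We have $1+\beta_0+\beta\leq(1+K)(1+\beta_1)$ and $(1+K)^\ell\ll M^{\delta/2}$. By Lemma \ref{large}, a product of translates of $\beta_1$ at distinct points, with multiplicities $m_i$, has mean $\ll e^{Cs}U^{-\sum(m_i-1)}$. For every subtuple of $\bh$ this is $\ll M^{\delta/2}L^{\kappa(\bh)}$.

(P4). For $p\leq z\leq M$, the probability that $p\mid h_i-h_j$ is at most $2/p$. So the bound in Lemma \ref{medium} has average $O(r^2/w)$. By inclusion--exclusion and Lemma \ref{interval}, replacing $y$ by $x\in X$ changes the law by $O(4^re^{-\sqrt L/2})$ in total variation.

(P2). Let $F_0$ and $F_1$ be the products of the $r$ translates of $\beta_0$ and of $\beta_1$. Then $\cM[F_0]\leq K^\ell\leq w^{1/24}$, and $|\cM[F_0]-1|$ is at most $K^\ell$ times the distance in Lemma \ref{medium}. By Lemma \ref{large}, $\cM[F_1]=1+O(e^{Cs}-1)$. Using \eqref{savg}, the average in (P2) is $\ll w^{1/24}(1/w+1/z)$.

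(P3). Write $\beta-\beta_0=\beta_0(\beta_1-1)$ and expand the product of the factors $\beta_1-1$. The main terms cancel, leaving $O(K^\ell(e^{Cs}-1))$. By \eqref{savg} the average is $\ll K^\ell/z\ll z^{-1/2}$.
\end{proof}

\end{document}
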